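\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{{\rm D}}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Dc}{{\rm D}^{\rm b}_{\rm c}}
\newcommand{\eD}{\mathsf{D}}
\newcommand{\eDb}{\mathsf{D}^{\rm b}}
\newcommand{\eB}{\mathsf{B}}
\newcommand{\eC}{\mathsf{C}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cT}{\mathbf{T}}
\newcommand{\Cons}{\mathbf{Cons}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RHom}{\R\Hom}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\iso}{\cong}
\newcommand{\comp}{\circ}
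\newcommand{\mor}[1][]{\xrightarrow{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Equivalences of constructible derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that every exact equivalence between the
bounded derived categories of $\RR$-constructible sheaves on two real
analytic manifolds is an integral transform with a unique kernel. The
equivalence is not assumed to lift to enhancements or to preserve
colimits. The same conclusion holds for every exact functor which has
both adjoints and creates no negative extensions between sheaves. We
deduce that the constructible derived category, as a triangulated
category, determines the dimension and the cochain algebra of the
manifold and, in the compact case, the microlocal morphisms between
any two objects.\end{abstract}

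\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field. For a real analytic manifold $M$, let $\D(M)$ be
the unbounded derived category of sheaves of $k$-vector spaces on $M$.
Let $\Cons(M)$ be the abelian category of $\RR$-constructible sheaves
and $\Dc(M)\subset\D(M)$ the category of bounded complexes with
$\RR$-constructible cohomology. If $N$ is a second manifold, an object
$K\in\D(M\times N)$ defines the \emph{integral transform}
\begin{equation}\label{eqn:transform}
\Phi_K:=\R p_!(K\otimes q^{-1}(-)):\D(M)\to\D(N),
\end{equation}
where $q$ and $p$ are the projections to $M$ and to $N$. We call $K$ a
\emph{kernel} of an exact functor $F:\Dc(M)\to\Dc(N)$ if $F$ is
isomorphic to the restriction of $\Phi_K$.

Many equivalences between constructible derived categories do not come
from maps of manifolds. The Fourier--Sato transform on spheres is a
basic example (\cite{KS}), and the quantization of contact isotopies
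in \cite{GKS} provides a large supply of invertible transforms. All of
these are constructed by writing down a kernel.

For coherent sheaves there is no other way to construct equivalences.
Orlov proved in \cite{Or} that an exact equivalence between the
bounded derived categories of two smooth projective varieties always
has a kernel. Canonaco and Stellari extended this to twisted
varieties, and to functors which create no negative extensions between
sheaves (\cite{CS1}). Singular schemes and complexes with supports are
treated in \cite{LO} and \cite{CS2}, and \cite{CS3} is a survey. Some
hypothesis on the functor is necessary, by \cite{RVN}.

For sheaves on manifolds the known result is of a different kind: a
colimit preserving functor between the $\infty$-categories of
\emph{all} sheaves has a kernel (see Theorem \ref{thm:enhanced}). An
exact functor on $\Dc(M)$ lacks both ingredients of this statement. It
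is not given together with a lift to enhancements, and the uniqueness
of the enhancement proved in \cite{CNS} does not say that a given
functor lifts. Furthermore, constructible sheaves are in general not
compact objects of $\D(M)$, so that even an enhanced functor need not
extend to a colimit preserving one. To our knowledge the following
question has not been answered:

\medskip

\centerline{\it Does every exact equivalence between constructible
derived categories have a kernel?}

\medskip

\noindent We show that it does, as a special case of the following
result.

\begin{thm}\label{thm:main} Let $M$ and $N$ be real analytic manifolds
and let $F:\Dc(M)\to\Dc(N)$ be an exact functor with a left and a
right adjoint. Assume that, for all $A,B\in\Cons(M)$,
\begin{equation}\label{eqn:hyp}
\Hom(F(A),F(B)[j])=0\quad\text{for }j<0.
\end{equation}
Then $F$ has a kernel $K\in\D(M\times N)$, and any two kernels of $F$
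are isomorphic. If $F$ is an equivalence, then so is
$\Phi_K:\D(M)\to\D(N)$.\end{thm}

An equivalence clearly satisfies all the hypotheses. The statement
differs from the algebraic one in two respects, and both differences
are necessary. First, adjoints exist automatically for smooth
projective varieties (\cite{BB}), whereas here there are fully
faithful exact functors with no kernel (Example \ref{ex:nokernel}).
Second, the kernel of an equivalence need not be constructible
(Example \ref{ex:wild}). We do not prove the analogous statement for
abstract equivalences between derived categories of arbitrary sheaves
(see Remark \ref{rmk:all}).

The proof has three parts. We lift the restriction of $F$ to sheaves
by the truncation argument of \cite{LO}. We then compare $F$ with the
lift by the inductive method of \cite{Or}, in the form given to it in
\cite{CS1}; the role of an ample line bundle is played by constant
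sheaves on punctured open sets. Finally we show, by testing against
skyscraper sheaves, that the right adjoint forces the lift to extend
to all sheaves. In Section \ref{sec:inv} we use the kernel to find
topological and microlocal invariants of the triangulated category
$\Dc(M)$.

\medskip

\noindent{\bf Notations.} All categories and functors are $k$-linear.
Manifolds are Hausdorff, second countable and of pure dimension, and
$M$ and $N$ always denote non-empty real analytic manifolds of
positive dimension. Constructible means $\RR$-constructible in the
sense of \cite[Ch.\ VIII]{KS}; in particular stalks are finite
dimensional. For a locally closed subset $Z$, we write $k_Z$ for the
constant sheaf on $Z$ extended by zero. If $\cA$ is an abelian
category and $I\subset\ZZ$ is an interval, $\D^I(\cA)$ is the full
subcategory of $\Db(\cA)$ of complexes whose cohomology lies in
degrees belonging to $I$.

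\section{Constructible sheaves and enhancements}\label{sec:prel}

We need two standard facts. First, given $A\in\Cons(M)$, there is a
locally finite triangulation of $M$ with subanalytic open simplices
such that $A$ is constant on each of them. We call such a
triangulation \emph{adapted} to $A$. If $U_\sigma$ is the open star of
an open simplex $\sigma$, then $\Gamma(U_\sigma,A)\to A_x$ is
bijective for every $x\in\sigma$ (\cite[Prop.\ 8.2.5 and 8.1.4]{KS}).
Second, the natural functor
\begin{equation}\label{eqn:real}
\Db(\Cons(M))\to\Dc(M)
\end{equation}
is an equivalence (\cite[Thm.\ 8.4.5]{KS}). We will identify these two
categories.

\begin{lem}\label{lem:cover} For all $A,B\in\Cons(M)$ there is an
epimorphism $P\to A$ in $\Cons(M)$ such that $\Hom(B,P)=0$.\end{lem}

\begin{proof} Take a triangulation adapted to $A\oplus B$. Since
$\dim M>0$, we can choose two distinct points $z_{\tau,1}$ and
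$z_{\tau,2}$ in each open simplex $\tau$ of maximal dimension. For
$i=1,2$, the set $Z_i$ of all the points $z_{\tau,i}$ is closed and
discrete, and $Z_1\cap Z_2=\emptyset$. Put
\[
P:=\bigoplus_{\sigma}\bigoplus_{i=1,2}
\Gamma(U_\sigma,A)\otimes k_{U_\sigma\setminus Z_i}.
\]
The sum is locally finite, so $P$ is constructible. The evaluation map
$P\to A$ is surjective on stalks, because a point of $\sigma$ lies in
at least one of the two sets $U_\sigma\setminus Z_i$.

It remains to see that $\Hom(B,k_W)=0$ for every open set $W$ disjoint
from $Z_i$. Let $f:B\to k_M$ be a morphism which factors through the
subsheaf $k_W$. On a maximal simplex $\tau$, it is a morphism of
constant sheaves which vanishes at $z_{\tau,i}$, so $f|_\tau=0$. Hence
the image of a local section of $B$ is a locally constant function
which vanishes on a dense subset. Thus $f=0$.\end{proof}

In the next lemma, the use of the left adjoint is taken from
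\cite{CS1}.

\begin{lem}\label{lem:coverF} Let $\cT$ be a triangulated category and
let $F:\Dc(M)\to\cT$ be an exact functor satisfying \eqref{eqn:hyp}.
Assume that $F$ is fully faithful or has a left adjoint. Then for all
$A,B\in\Cons(M)$ there is an epimorphism $P\to A$ in $\Cons(M)$ such
that $\Hom(F(B),F(P))=0$.\end{lem}

\begin{proof} If $F$ is fully faithful, this is Lemma \ref{lem:cover}.
Otherwise let $F^*$ be the left adjoint and put $E:=F^*F(B)$. Suppose
that the highest non-zero cohomology sheaf $H$ of $E$ lies in a degree
$w>0$. The truncation morphism $E\to H[-w]$ is non-zero, and by
adjunction it gives a non-zero morphism $F(B)\to F(H)[-w]$. This
contradicts \eqref{eqn:hyp}. So $E$ has no cohomology in positive
degrees and
\[
\Hom(F(B),F(P))\iso\Hom(E,P)\iso\Hom(H^0(E),P)
\]
for every $P\in\Cons(M)$. Now apply Lemma \ref{lem:cover} to $A$ and
$H^0(E)$.\end{proof}

By an \emph{enhanced functor} between dg categories we mean a
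quasi-functor. We use the same letter for an enhanced functor and for
the functor it induces on homotopy categories, and we call it
\emph{continuous} if the latter preserves arbitrary direct sums. The
standard dg enhancements of $\D(M)$ and $\Db(\cA)$ are denoted by
$\eD(M)$ and $\eDb(\cA)$. When quoting results, we regard
pretriangulated dg categories as $k$-linear stable
$\infty$-categories, as in \cite{Co}.

\begin{thm}\label{thm:enhanced} {\bf (\cite{Lu,Vo}; see also
\cite{KSZ}.)} Let $X$ and $Y$ be topological manifolds, possibly of
dimension zero. Then $K\mapsto\Phi_K$ is an equivalence between
$\eD(X\times Y)$ and the category of continuous enhanced functors
$\eD(X)\to\eD(Y)$.\end{thm}

This is the combination of the K\"unneth formula for categories of
sheaves with Verdier duality in the form of
\cite[Thm.\ 5.5.5.1]{Lu}. Under the equivalence, the identity functor
corresponds to the constant sheaf $k_\Delta$ on the diagonal, and
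$\Phi_L\comp\Phi_K$ corresponds to the usual composition of kernels,
which we denote by $K\comp L$.

For an essentially small $k$-linear category $\cA$, let $\Mod(\cA)$ be
the category of contravariant functors from $\cA$ to vector spaces.
Every enhanced functor $G:\cA\to\eD(N)$ has a continuous extension
$\widehat G:\eD(\Mod(\cA))\to\eD(N)$ along the Yoneda embedding, which
is unique up to isomorphism (see \cite{To}). It is the derived tensor
product with $G$, so that
\begin{equation}\label{eqn:tensorhom}
\RHom(\widehat G(I),C)\iso\RHom_{\cA}\bigl(I,\RHom(G(-),C)\bigr)
\end{equation}
for $I\in\eD(\Mod(\cA))$ and $C\in\eD(N)$.

\begin{lem}\label{lem:GP} Let $\cA=\Cons(M)$ and let
$T:\eD(\Mod(\cA))\to\eD(M)$ be the continuous extension of the natural
functor $\cA\to\eD(M)$. Then $T$ has an enhanced right adjoint $S$,
and the counit $T\comp S\to\id$ is an isomorphism.\end{lem}

\begin{proof} The category $\cA$ is essentially small. It contains
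$k_U$ for $U$ ranging over a basis of the topology, so it generates
the Grothendieck category of all sheaves on $M$. By the
Gabriel--Popescu theorem for a set of generators (\cite{Mi}), the
functor $S_0:A\mapsto\Hom(-,A)|_{\cA}$ from sheaves to $\Mod(\cA)$ is
fully faithful and has an exact left adjoint $T_0$. The functor $T$ is
obtained by applying $T_0$ termwise. Its right adjoint $S$ is obtained
by applying $S_0$ termwise to K-injective complexes. The claim follows
from $T_0\comp S_0\iso\id$.\end{proof}

\section{Lifts and isomorphisms of functors}\label{sec:lifts}

In this section $\cA$ is an essentially small abelian category, and
condition \eqref{eqn:hyp} for a functor defined on $\Db(\cA)$ refers
to objects $A,B\in\cA$.

\subsection{Lifting the restriction to the heart} The following
observation is the one used in \cite{LO}.

\begin{lem}\label{lem:trunc} Let $\eC$ be a pretriangulated dg
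category and let $F:\cA\to H^0(\eC)$ be a functor satisfying
\eqref{eqn:hyp}. Then $F$ is isomorphic to the functor induced by an
enhanced functor $\cA\to\eC$, and this enhanced functor is unique up
to isomorphism.\end{lem}

\begin{proof} Let $\eB\subset\eC$ be the full dg subcategory of
objects isomorphic to some $F(A)$. Its morphism complexes have no
cohomology in negative degrees. Hence the first arrow in
\[
H^0(\eB)\longleftarrow\tau_{\le0}\eB\longrightarrow\eB
\]
is a quasi-equivalence, and this gives a lift. The morphisms of $\cA$
are concentrated in degree $0$, so every enhanced functor $\cA\to\eB$
factors through $\tau_{\le0}\eB$. It is therefore determined by the
induced functor $\cA\to H^0(\eB)$.\end{proof}

\begin{lem}\label{lem:lift} Let $\eC$ be a pretriangulated dg category
and let $F:\Db(\cA)\to H^0(\eC)$ be an exact functor satisfying
\eqref{eqn:hyp}. Then there is an enhanced functor
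$G:\eDb(\cA)\to\eC$ such that $G|_{\cA}\iso F|_{\cA}$ as functors to
$H^0(\eC)$.\end{lem}

\begin{proof} Lift $F|_{\cA}$ by Lemma \ref{lem:trunc}. The dg
category of bounded complexes over $\cA$ is the pretriangulated hull
of $\cA$, so the lift extends to an enhanced functor $G$ on it
(\cite{BK}). By the universal property of the dg quotient (\cite{Dr}),
it suffices to show that $G$ annihilates bounded acyclic complexes. In
the homotopy category, these are generated under shifts and cones by
short exact sequences
\[
0\to A\mor[f]B\mor[g]C\to0.
\]
For such a sequence, $G$ sends the two-term complex $A\to B$ to a cone
$E$ of $F(f)$. It sends the natural morphism from this complex to $C$
to a morphism $e:E\to F(C)$ whose composition with $F(B)\to E$ is
$F(g)$. There is only one morphism with this property, because
$\Hom(F(A)[1],F(C))=0$. As $F$ is exact, there is an isomorphism with
this property. Hence $e$ is an isomorphism, and $G$ annihilates the
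sequence.\end{proof}

\subsection{From the heart to complexes} The next result is a version
of \cite[Prop.\ 2.16]{Or} and \cite[Prop.\ 3.7]{CS1}; see \cite{CS2}
for a related one. Since $\Cons(M)$ is not given with an ample
sequence and may have infinite dimensional spaces of morphisms, we
give the proof in full.

\begin{prop}\label{prop:ext} Let $F,G:\Db(\cA)\to\cT$ be exact
functors to a triangulated category. Assume that
\begin{itemize}
\item[(i)] $F$ satisfies \eqref{eqn:hyp};
\item[(ii)] for all $A,B\in\cA$ there is an epimorphism $P\to A$ in
$\cA$ with $\Hom(F(B),F(P))=0$.
\end{itemize}
Then every isomorphism $\theta:G|_{\cA}\to F|_{\cA}$ extends to an
isomorphism of exact functors $G\to F$.\end{prop}

\begin{proof} Let $I$ be a finite interval. We call an isomorphism
$\eta$ between the restrictions of $G$ and $F$ to $\D^I(\cA)$
\emph{good} if $\eta_{A[-i]}=\theta_A[-i]$ for all $A\in\cA$ and
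$i\in I$. We will show that there is exactly one good isomorphism for
every $I$. By uniqueness, these isomorphisms are compatible with
inclusions of intervals and with shifts, so together they prove the
proposition.

The claim is clear if $I$ consists of one integer. After a shift, we
can therefore assume that $I=[a,0]$ with $a<0$, and that there is a
unique good isomorphism $\eta'$ for $[a,-1]$.

Let $C\in\D^I(\cA)$. By (i) and induction on the number of cohomology
objects, we have $\Hom(F(E),F(P))=0$ whenever $P\in\cA$ and $E$ has
cohomology only in negative degrees. It follows that
\begin{equation}\label{eqn:top}
\Hom(F(C),F(P))\iso\Hom(F(H^0(C)),F(P)).
\end{equation}
We say that a distinguished triangle
\begin{equation}\label{eqn:adm}
P\mor[u]C\mor[v]C'\mor[w]P[1]
\end{equation}
is \emph{admissible} if $P\in\cA$, the morphism $H^0(u)$ is surjective
and $\Hom(F(C),F(P))=0$. To construct one, represent $C$ by a complex
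with no terms in positive degrees and apply (ii) with $A=C^0$ and
$B=H^0(C)$. Adding summands to $B$ and using \eqref{eqn:top}, we can
also arrange that $\Hom(F(C_j),F(P))=0$ for finitely many given
objects $C_j\in\D^I(\cA)$.

In an admissible triangle, both $C'$ and $P[1]$ belong to
$\D^{[a,-1]}(\cA)$. Thus
$\theta_P[1]\comp G(w)=F(w)\comp\eta'_{C'}$, and there is an
isomorphism $\eta_C:G(C)\to F(C)$ such that
\begin{equation}\label{eqn:fill}
\eta_C\comp G(u)=F(u)\comp\theta_P,\qquad
F(v)\comp\eta_C=\eta'_{C'}\comp G(v).
\end{equation}
In particular $\Hom(G(C),F(P))\iso\Hom(F(C),F(P))=0$, so the second
equation alone determines $\eta_C$. Every good isomorphism for $I$
satisfies that equation. This proves uniqueness.

Now let $f:C_1\to C_2$ be a morphism in $\D^I(\cA)$. Choose admissible
triangles $(u_i,v_i,w_i)$ for $C_i$, with first terms $P_i$, and let
$\eta_i$ be the corresponding isomorphisms. We claim that
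\begin{equation}\label{eqn:nat}
F(f)\comp\eta_1=\eta_2\comp G(f),
\end{equation}
provided that $f\comp u_1$ factors through $u_2$ and that
$\Hom(F(C_1),F(P_2))=0$. Indeed, the first condition gives
$f':C_1'\to C_2'$ with $f'\comp v_1=v_2\comp f$. Using
\eqref{eqn:fill} and the naturality of $\eta'$, we get
\begin{align*}
F(v_2)\comp F(f)\comp\eta_1
&=F(f')\comp\eta'_{C_1'}\comp G(v_1)
=\eta'_{C_2'}\comp G(f')\comp G(v_1)\\
&=\eta'_{C_2'}\comp G(v_2)\comp G(f)
=F(v_2)\comp\eta_2\comp G(f).
\end{align*}
So the difference of the two sides of \eqref{eqn:nat} factors through
$F(P_2)$. It vanishes by the second condition, since
$G(C_1)\iso F(C_1)$.

If $u:P\to C$ and $\tilde u:\tilde P\to C$ belong to admissible
triangles, then so does $(u,\tilde u):P\oplus\tilde P\to C$. Applying
the claim twice with $f=\id$, we see that $\eta_C$ does not depend on
the triangle. For an arbitrary $f:C_1\to C_2$, choose admissible
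triangles with $\Hom(F(C_j),F(P_i))=0$ for all $i,j\in\{1,2\}$, and
replace $u_2$ by $(f\comp u_1,u_2):P_1\oplus P_2\to C_2$. The claim
then applies, and shows that $\eta$ is natural.

It remains to check that $\eta$ is good. If $C\in\D^{[a,-1]}(\cA)$ we
can take $P=0$, and so $\eta_C=\eta'_C$. If $C=A\in\cA$, then
$C'\iso\ker(u)[1]$. By the first equation in \eqref{eqn:fill} and the
naturality of $\theta$, we have $(\eta_A-\theta_A)\comp G(u)=0$. Hence
$\eta_A-\theta_A$ factors through $G(C')\iso F(\ker(u))[1]$, and it is
zero by (i).\end{proof}

\begin{cor}\label{cor:strong} Let $\eC$ be a pretriangulated dg
category. Every fully faithful exact functor $\Dc(M)\to H^0(\eC)$ isisomorphic to one induced by an enhanced functor. In particular,
$\Dc(M)$ has a strongly unique enhancement in the sense of
\cite{LO}.\end{cor}

\begin{proof} Combine Lemmas \ref{lem:coverF} and \ref{lem:lift} with
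Proposition \ref{prop:ext}.\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put $\cA:=\Cons(M)$, and let $T$ and $S$ be as in Lemma \ref{lem:GP}.
The proof takes five steps.

\subsection{An enhanced functor}\label{subsec:enh} By Lemma
\ref{lem:coverF}, the functor $F$ satisfies the hypotheses of
Proposition \ref{prop:ext}. They remain true when $F$ is regarded as a
functor to $\D(N)$. Lemma \ref{lem:lift} gives an enhanced functor
\[
G:\eDb(\cA)\to\eD(N)
\]
which agrees with $F$ on $\cA$, and Proposition \ref{prop:ext} shows
that $G\iso F$ as exact functors on $\Dc(M)$. Let
$\widehat G:\eD(\Mod(\cA))\to\eD(N)$ be the continuous extension of
$G|_{\cA}$.

\subsection{Automatic continuity}\label{subsec:cont} We claim that
\begin{equation}\label{eqn:kill}
\widehat G(I)=0\quad\text{for every }I\in\eD(\Mod(\cA))
\text{ with }T(I)=0.
\end{equation}
Fix $y\in N$. The skyscraper sheaf $k_y$ is constructible, so we can
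form $E_y:=F^!(k_y)\in\Dc(M)$, where $F^!$ is the right adjoint of
$F$. Since $G\iso F$, the counit gives a morphism $G(E_y)\to k_y$.
Applying $G$ and composing with it, we obtain a morphism of dg modules
over $\eDb(\cA)$
\[
\RHom(-,E_y)\longrightarrow\RHom(G(-),k_y).
\]
On cohomology this is the adjunction isomorphism, so it is a
quasi-isomorphism. By \eqref{eqn:real}, the left hand side can equally
be computed in $\eD(M)$. We restrict both dg modules to $\cA$ and
apply \eqref{eqn:tensorhom} to $\widehat G$ and to $T$. This yields,
for every $I$,
\[
\RHom(\widehat G(I),k_y)\iso\RHom(T(I),E_y).
\]
The left hand side is the dual of the stalk $\widehat G(I)_y$. Hence,
if $T(I)=0$, all the stalks of $\widehat G(I)$ vanish, and
\eqref{eqn:kill} follows.

\subsection{Construction of the kernel} Consider the enhanced functor
\[
\Psi:=\widehat G\comp S:\eD(M)\to\eD(N).
\]
By Lemma \ref{lem:GP}, the cone of the unit $I\to ST(I)$ is
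annihilated by $T$. So \eqref{eqn:kill} shows that
$\widehat G\iso\Psi\comp T$. For a family of objects $C_i\in\D(M)$, we
get
\[
\Psi\Bigl(\bigoplus_iC_i\Bigr)
\iso\Psi T\Bigl(\bigoplus_iS(C_i)\Bigr)
\iso\widehat G\Bigl(\bigoplus_iS(C_i)\Bigr)
\iso\bigoplus_i\Psi(C_i),
\]
compatibly with the inclusions of the summands. Thus $\Psi$ is
continuous, and by Theorem \ref{thm:enhanced} there is
$K\in\D(M\times N)$ with $\Psi\iso\Phi_K$.

Restricting the isomorphism $\Psi\comp T\iso\widehat G$ to
representable modules, we find
$\Phi_K|_{\cA}\iso G|_{\cA}\iso F|_{\cA}$. A second application of
Proposition \ref{prop:ext} gives $\Phi_K|_{\Dc(M)}\iso F$.

\subsection{Comparing two kernels}\label{subsec:unique} Let $K$ and
$K'$ be kernels of $F$. The enhanced functors $\Phi_K|_{\cA}$ and
$\Phi_{K'}|_{\cA}$ are lifts of $F|_{\cA}$, so they are isomorphic by
Lemma \ref{lem:trunc}. Their continuous extensions are
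$\Phi_K\comp T$ and $\Phi_{K'}\comp T$, which are therefore isomorphic
too. Composing with $S$, we conclude that $\Phi_K\iso\Phi_{K'}$ as
enhanced functors on $\eD(M)$. Theorem \ref{thm:enhanced} now gives
$K\iso K'$.

\subsection{The case of an equivalence}\label{subsec:equiv} Suppose
that $F$ is an equivalence. By what we have proved, a quasi-inverse of
$F$ has a kernel $L\in\D(N\times M)$. Then $K\comp L$ and $k_\Delta$
are both kernels of the identity of $\Dc(M)$, and similarly for $N$.
By uniqueness,
\begin{equation}\label{eqn:inverse}
K\comp L\iso k_{\Delta_M},\qquad L\comp K\iso k_{\Delta_N}.
\end{equation}
Hence $\Phi_K$ is an equivalence, with quasi-inverse $\Phi_L$. This
completes the proof of Theorem \ref{thm:main}.

\medskip

The left adjoint was used only through Lemma \ref{lem:coverF}, so it
is not needed when $F$ is fully faithful. The right adjoint cannot be
dropped even in that case.

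\begin{ex}\label{ex:nokernel} Let $M=N=\RR$. For a closed discrete
subset $\Sigma\subset\RR$ which is unbounded in both directions, let
$\Cons_\Sigma$ be the category of constructible sheaves which are
constant on the components of $\RR\setminus\Sigma$. Such a sheaf is
given by a vector space for each point of $\Sigma$ and for each
complementary interval, together with a map from the space at each
point to the spaces on the two adjacent intervals. Define
\[
\varphi(x):=x\quad\text{if }x\le0,\qquad
\varphi(x):=x+1\quad\text{if }x>0.
\]
As $\varphi$ is strictly increasing, it induces equivalences
$\Cons_\Sigma\to\Cons_{\varphi(\Sigma)}$, compatible with enlarging
$\Sigma$. They define an exact endofunctor of $\Cons(\RR)$, and hence
an exact endofunctor $F$ of $\Dc(\RR)$. It is fully faithful, because
each functor $\Db(\Cons_\Sigma)\to\D(\RR)$ is fully faithful
(\cite[Thm.\ 8.1.11]{KS}).

The sheaf $k_{(0,2)}$ is the homotopy colimit of the sheaves
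$k_{(1/n,2)}$, and $F(k_{(1/n,2)})=k_{(1+1/n,3)}$ has zero stalk at
$1/2$ for all $n\ge1$. If $F$ had a kernel, the stalk of
$F(k_{(0,2)})$ at $1/2$ would vanish as well. But
$F(k_{(0,2)})=k_{(0,3)}$. Thus $F$ has no kernel.\end{ex}

\begin{ex}\label{ex:wild} Let $f$ be a homeomorphism of the circle
whose graph $\Gamma_f$ is not subanalytic. A sheaf with finite
dimensional stalks on the circle is constructible exactly when it is
locally constant outside a finite set. So $f_*$ is an autoequivalence
of $\Dc(S^1)$. Its only kernel is $k_{\Gamma_f}$, which is not
constructible.\end{ex}

\begin{remark}\label{rmk:all} Lemma \ref{lem:cover} fails for
arbitrary sheaves: the direct sum of the sheaves $k_U$ over all open
sets $U$ has a non-zero morphism to every non-zero sheaf. Proposition
\ref{prop:ext} therefore does not apply to an abstract exact
equivalence $\D(M)\to\D(N)$, and we do not know whether every such
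equivalence is isomorphic to an integral transform.\end{remark}

\section{Invariants of the constructible derived
category}\label{sec:inv}

The existence of an invertible kernel lets us read off geometric data
from the triangulated category $\Dc(M)$. We write $\omega_M$ for the
dualizing complex, which is the orientation sheaf with coefficients in
$k$ placed in degree $-\dim M$.

\begin{prop}\label{prop:top} Assume that there is an exact equivalence
$\Dc(M)\to\Dc(N)$. Then
\begin{itemize}
\item[(i)] $\R\Gamma(M,k)$ and $\R\Gamma(N,k)$ are quasi-isomorphic
dg algebras;
\item[(ii)] $H^*_c(M,k)\iso H^*_c(N,k)$ as graded vector spaces;
\item[(iii)] $\dim M=\dim N$, and $M$ is $k$-orientable if and only if
$N$ is.
\end{itemize}\end{prop}

\begin{proof} Take $K$ and $L$ as in \eqref{eqn:inverse}. The enhanced
functor
\[
c:\eD(M\times M)\to\eD(N\times N),\qquad Q\mapsto L\comp Q\comp K,
\]
is an equivalence which respects composition of kernels and sends
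$k_{\Delta_M}$ to $k_{\Delta_N}$. Let $\delta$ denote the diagonal
embedding. Since $\delta_*$ is fully faithful, the derived
endomorphism algebra of $k_{\Delta_M}$ is $\R\Gamma(M,k)$. This proves
(i).

Put $\Tr(Q):=\R\Gamma_c(\delta^{-1}Q)$. For $Q_1\in\D(M\times N)$ and
$Q_2\in\D(N\times M)$, base change gives natural isomorphisms
\[
\Tr(Q_1\comp Q_2)\iso\R\Gamma_c(M\times N,Q_1\otimes Q_2^t)
\iso\Tr(Q_2\comp Q_1),
\]
where $Q_2^t$ is obtained by exchanging the factors. Hence
\[
\Tr(c(Q))\iso\Tr(Q\comp K\comp L)\iso\Tr(Q),
\]
naturally in $Q$. Taking $Q=k_{\Delta_M}$ we get (ii).

By Verdier duality, $\delta_*\omega_M$ represents the functor
$Q\mapsto\Hom(\Tr(Q),k)$. It follows that
$c(\delta_*\omega_M)\iso\delta_*\omega_N$. Moreover
\[
\delta_*\omega_M\comp\delta_*\omega_M
\iso\delta_*(\omega_M\otimes\omega_M)\iso k_{\Delta_M}[2\dim M].
\]
Applying $c$, we find
$k_{\Delta_N}[2\dim N]\iso k_{\Delta_N}[2\dim M]$, so the dimensions
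agree. Finally, $M$ is $k$-orientable exactly when $\delta_*\omega_M$
is a shift of $k_{\Delta_M}$, and $c$ preserves this
property.\end{proof}

\begin{cor} Let $k=\QQ$ and let $M$ and $N$ be compact and simply
connected. If $\Dc(M)$ and $\Dc(N)$ are equivalent as triangulated
categories, then $M$ and $N$ have the same rational homotopy
type.\end{cor}

\begin{proof} By \cite{CPRW}, two commutative dg algebras over a field
of characteristic zero which are quasi-isomorphic as associative dg
algebras are also quasi-isomorphic as commutative ones. Apply this to
the Sullivan models of $M$ and $N$, using Proposition
\ref{prop:top}(i).\end{proof}

We end with a microlocal invariant. Let $\dot T^*M$ be the cotangent
bundle with its zero section removed, and put
$\D'A:=\R\sHom(A,k_M)$. For $M$ compact and $A,B\in\Dc(M)$, the
microlocal morphisms $\mu hom(A,B)$ of \cite[Ch.\ IV]{KS} fit into
Sato's distinguished triangle
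\begin{equation}\label{eqn:sato}
\R\Gamma(M,\D'A\otimes B)\to\RHom(A,B)\to
\R\Gamma(\dot T^*M,\mu hom(A,B))\mor[+1],
\end{equation}
whose first arrow is induced by evaluation (see \cite{KS} and
\cite{Gu}).

\begin{prop}\label{prop:micro} Let $M$ and $N$ be compact and let
$F:\Dc(M)\to\Dc(N)$ be an exact equivalence. Then, for all
$A,B\in\Dc(M)$,
\[
\R\Gamma(\dot T^*M,\mu hom(A,B))\iso
\R\Gamma(\dot T^*N,\mu hom(F(A),F(B))).
\]
In particular, $A$ has locally constant cohomology sheaves if and only
if $F(A)$ does.\end{prop}

\begin{proof} We characterize the first arrow of \eqref{eqn:sato} in
terms of the dg category $\eD(M)$ alone. Consider pairs
$(\Lambda,\lambda)$, where $\Lambda$ is a continuous enhanced functor
from $\eD(M)$ to complexes of vector spaces and
$\lambda:\Lambda\to\RHom(A,-)$ is a morphism of enhanced functors. By
Theorem \ref{thm:enhanced}, we have
$\Lambda\iso\R\Gamma(M,Q\otimes-)$ for a unique $Q\in\D(M)$. Giving
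$\lambda$ is the same as giving a morphism
$\Lambda(-)\otimes A\to\id$ of continuous endofunctors of $\eD(M)$. By
the same theorem, such morphisms are classified by
\[
\Hom(Q\boxtimes A,k_\Delta)\iso\Hom(Q\otimes A,k_M)\iso\Hom(Q,\D'A).
\]
So there is a universal pair. It corresponds to the identity of
$Q=\D'A$, and its value at $B$ is the first arrow of \eqref{eqn:sato}.

By Theorem \ref{thm:main}, $F$ is the restriction of an enhanced
equivalence $\eD(M)\to\eD(N)$. This equivalence carries the universal
pair for $A$ to the universal pair for $F(A)$. Evaluating at $B$ and
$F(B)$ and taking cones, we obtain the required isomorphism.

For the last statement, recall that both $\mu hom(A,A)$ and its
section defined by $\id_A$ have support equal to the microsupport of
$A$ (\cite[Cor.\ 6.1.3]{KS}). Hence
$\R\Gamma(\dot T^*M,\mu hom(A,A))$ vanishes exactly when the
microsupport of $A$ is contained in the zero section. By
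\cite[Prop.\ 5.4.5]{KS}, this means that the cohomology sheaves of $A$
are locally constant.\end{proof}

\end{document}
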